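# A short proof of the stabilizing effect of swimming in an active suspension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albritton and Ohm proved four stability theorems for a kinetic model of rod-like microswimmers: linear Landau damping up to the Penrose threshold, nonlinear stability of the vacuum in $\mathbb R^3$, nonlinear stability of all constant puller states on the torus, and nonlinear enhanced dissipation at small concentration. We give short, self-contained proofs of all four. Each starts from an inequality at a fixed real time frequency and passes to the time domain by Plancherel's theorem. No Paley–Wiener theory, hypocoercive functional or Besov space is needed, and the logarithmic losses in the original statements disappear.

## 1. Introduction

In the model of Saintillan and Shelley [9] and of Subramanian and Koch [11], a dilute population of swimmers is described by a density $\psi(x,p,t)$. The position $x$ lies in $\mathbb T^d=\mathbb R^d/(2\pi\mathbb Z)^d$ or $\mathbb R^d$, the orientation $p$ lies in $S^{d-1}$, and $d=2,3$. The equations are

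$$\partial_t\psi+(p+u)\cdot\nabla_x\psi+\operatorname{div}_p[(I-p\otimes p)(\nabla u\,p)\psi]=\nu\Delta_p\psi+\kappa\Delta_x\psi, \tag{1.1}$$

$$-\Delta u+\nabla q=\iota\operatorname{div}\int_{S^{d-1}}p\otimes p\,\psi\,dp,\qquad \operatorname{div}u=0, \tag{1.2}$$

with $u=u[\psi]$ of mean zero on the torus. Pullers have $\iota=+$ and pushers have $\iota=-$. A perturbation $f=\psi-\bar\psi$ of a constant $\bar\psi\ge0$ solves

$$\partial_tf+p\cdot\nabla_xf-d\bar\psi\,\nabla u[f]:p\otimes p-\nu\Delta_pf-\kappa\Delta_xf=\operatorname{div}_xF+\operatorname{div}_pG \tag{1.3}$$

with $F=F(f,f)$ and $G=G(f,f)$, where

$$F(f,\tilde f)=-u[\tilde f]\,f,\qquad G(f,\tilde f)=-(I-p\otimes p)(\nabla u[\tilde f]\,p)\,f.$$

Albritton and Ohm [1] showed that the swimming term $p\cdot\nabla_x$ stabilizes $\bar\psi$ in three ways. *How little is needed to prove this?* We find that one inequality per effect suffices.

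- *Landau damping* follows from a lower bound for the dispersion function on the imaginary axis. Multiplication by a power of $t$ commutes with the equation up to a lower-order term.
- *Taylor dispersion* follows from testing the resolvent equation with its own transport symbol. This test does not see the fluid.
- *Enhanced dissipation* follows from testing the resolvent equation with the solution times a regularized sign of that symbol.

The nonlinear theorems then come from one forced linear estimate and the contraction principle.

### 1.1. Main results

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(S^{d-1})$, and $\langle t\rangle=(1+t^2)^{1/2}$. On the torus, $f_0$ is the $x$-average of $f$ and $f_{\ne}=f-f_0$. Constants are absolute unless stated otherwise, and $a\ll b$ means $a\le cb$ for a sufficiently small absolute $c>0$.

#### 1.1.1. Landau damping

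Define

$$K(t)=\int_{S^{d-1}}e^{-itp_1}p_1^2p_2^2\,dp,\qquad \gamma(z)=\int_0^\infty e^{-zt}K(t)\,dt\quad(\operatorname{Re}z\ge0).$$

The kernel $K$ is integrable by Lemma 2.1. The *Penrose threshold* $\bar\psi^*$ of [1] is the largest number such that $d\bar\psi\,\gamma(z)\neq1$ whenever $0\le\bar\psi<\bar\psi^*$ and $\operatorname{Re}z\ge0$.

**Theorem 1.1 (Linear Landau damping).** *Let $f$ solve (1.3) on $\mathbb T^d$ with $\nu=\kappa=0$, $F=G=0$ and data $f^{\rm in}\in L^2_xH^d_p$. Assume $\iota=+$ or $\bar\psi<\bar\psi^*$. Write $f=f_{\rm lin}+g$ with $f_{\rm lin}=e^{-tp\cdot\nabla_x}f^{\rm in}$. Then, for every $\epsilon>0$,*

$$\int_0^\infty\Big(\|\nabla u\|_{L^2_x}^2+\|g\|_{L^2_xH^{-d}_p}^2\Big)\langle t\rangle^{d-\epsilon}\,dt\lesssim_{\bar\psi,\epsilon}\|f^{\rm in}\|^2_{L^2_xH^d_p}, \tag{1.4}$$

$$\|(f_{\rm lin})_{\ne}(t)\|_{L^2_xH^{-(d-1)}_p}\lesssim\langle t\rangle^{-\frac{d-1}2}\|f^{\rm in}\|_{L^2_xH^{d-1}_p}. \tag{1.5}$$

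This contains [1, Theorem 1.1], which has $H^{\pm(d+1)}_p$ in (1.4). The $x$-average of $f_{\rm lin}$ is stationary, so it must be excluded from (1.5). The proof in [1] does this implicitly.

#### 1.1.2. Taylor dispersion

In the remaining theorems $0<\nu\le1$, $\kappa>0$ and $\psi^{\rm in}\ge0$. We set

$$\sigma=\min(\nu,\kappa),\qquad \mathcal H=H^2_xL^2_p.$$

Strong solutions are defined in Appendix A.

**Theorem 1.2 (Stability of the vacuum).** *On $\mathbb R^3$, suppose $\varepsilon:=\|\psi^{\rm in}\|_{(L^1_x\cap H^2_x)L^2_p}\ll(\sigma\nu)^{1/2}$. Then (1.1)–(1.2) has a unique global strong solution, and*

$$\|\psi(t)\|_{L^\infty_xL^2_p}+\|\psi(t)\|_{(\dot H^{3/2}\cap\dot H^2)_xL^2_p}\lesssim\langle\nu t\rangle^{-3/2}\varepsilon.$$

**Theorem 1.3 (Stability of pullers).** *On $\mathbb T^d$, let $\iota=+$ and let $\bar\psi\ge0$ be arbitrary. Suppose $\iint f^{\rm in}=0$ and $\varepsilon:=\|f^{\rm in}\|_{\mathcal H}\ll(\sigma\nu)^{1/2}$. Then there is a unique global strong solution, and $\|f(t)\|_{\mathcal H}\lesssim e^{-c\nu t}\varepsilon$.*

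These contain [1, Theorems 1.2 and 1.3], which assume $\varepsilon\ll\sigma$. The first of those theorems has an extra factor $\log^2(2+\nu t)$.

#### 1.1.3. Enhanced dissipation

Let $m$ be the average of $f^{\rm in}$ over $x$ and $p$.

**Theorem 1.4 (Nonlinear enhanced dissipation).** *On $\mathbb T^d$, let $\iota=\pm$, $\bar\psi\ll\nu^{1/2}$ and $\|f^{\rm in}\|_{\mathcal H}\ll\sigma^{1/2}\nu^{1/4}$. Put $\varepsilon=\|f^{\rm in}_{\ne}\|_{\mathcal H}$. Then there is a unique global strong solution, and*

$$\|f_{\ne}(t)\|_{\mathcal H}\lesssim e^{-c\nu^{1/2}t}\varepsilon,\qquad \|f_0(t)-m\|\lesssim e^{-c\nu t}\big(\|f_0^{\rm in}\|+\nu^{-3/4}\varepsilon^2\big).$$

In [1, Theorem 1.4] the rate $\nu^{1/2}$ is replaced by $\nu^{1/2}/(1+|\log\nu|)$, which makes the hypotheses stronger and the conclusions weaker. Small $\nu$ is a standing assumption there. Since $m$ is conserved, the zero-mode bound in [1] has to be read with $m=0$.

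### 1.2. Comparison with existing literature

#### 1.2.1. Volterra equations

The reduction of Theorem 1.1 to a Volterra equation is classical. It is used in [1] and by Coti Zelati, Dietert and Gérard-Varet [2]. The first paper solves the equation through the Paley–Wiener theorem and a composition theorem in fractional Sobolev spaces. The second uses the classical resolvent theory and a Banach algebra of kernels, and obtains the sharp pointwise rate for $d=3$. Both rely on stationary phase.

Plancherel's theorem in time was used for Landau damping by Mouhot and Villani [8], and polynomially weighted Volterra estimates appear in [5]. Here a fractional commutator inequality gives an a priori estimate, and continuity in the coupling constant replaces the complex analysis. The pointwise rate follows in a few more lines (Remark 2.4).

#### 1.2.2. Diffusive estimates

In [1], Taylor dispersion comes from a twisted energy in the style of Guo [6], and enhanced dissipation from a four-term hypocoercive functional. Duality arguments, Littlewood–Paley theory and a separate local existence theorem complete the nonlinear proofs. The logarithm in the linear enhancement rate was removed in [2] by a time-dependent functional.

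We use instead the resolvent method developed for shear flows. The cutoff argument in Lemma 3.2 is a crude form of Wei's proof of a Gearhart–Prüss theorem [12], which builds on [7]. The multiplier in Lemma 4.1 is that of Coti Zelati and Gallay [4], moved to the sphere. The test function in Lemma 3.1 combines the density and momentum equations of [1] into one identity. The frequency splitting in the proof of Theorem 1.2 is in the spirit of Schonbek [10].

### 1.3. Future directions

On $\mathbb T^3$, nonlinear stability is known up to the Penrose threshold and with $\kappa=0$, for smaller and smoother data [3]. We do not reprove that result. It would be interesting to know whether the present method reaches it.

## 2. Landau damping

We begin with a Fourier reduction that is used throughout. Let $h(p,t)$ be the Fourier coefficient of $f$ at a wave vector $\mathbf k\ne0$, and let $k=|\mathbf k|$. Rotate so that $\mathbf k=ke_1$. For $2\le j\le d$, put $\phi_j=p_1p_j$ and $a_j=\langle h,\phi_j\rangle$. Solving (1.2) gives

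$$\hat u=\frac{i\iota}{k}\sum_ja_je_j,\qquad \widehat{\nabla u}=-\iota\sum_ja_j\,e_j\otimes e_1. \tag{2.1}$$

Hence (1.3) becomes

$$\partial_th+(H_k+\kappa k^2)h=i\mathbf k\cdot\hat F+\operatorname{div}_p\hat G,\qquad H_k=ikp_1-\nu\Delta_p+\iota d\bar\psi\,\Pi, \tag{2.2}$$

where $\Pi h=\sum_j\langle h,\phi_j\rangle\phi_j$ is bounded, self-adjoint and nonnegative. We use the coordinates $p=(\cos\theta,\omega\sin\theta)$ with $\theta\in[0,\pi]$ and $\omega\in S^{d-2}$, so that $dp=\sin^{d-2}\theta\,d\theta\,d\omega$.

In the rest of this section $\nu=\kappa=0$, $F=G=0$, and $w(t)=\langle t\rangle^{-(d+1)/2}$.

**Lemma 2.1 (Phase mixing).** *For $t\ge0$ and $2\le j\le d$,*

$$\|e^{-itp_1}\|_{H^{-(d-1)}}\lesssim\langle t\rangle^{-\frac{d-1}2},\qquad \|e^{-itp_1}\phi_j\|_{H^{-d}}\lesssim w(t).$$

*Proof.* We may assume $t\ge1$. The function $J(\theta)=\int_0^\theta e^{-it\cos\alpha}\sin^{d-2}\alpha\,d\alpha$ is $O(t^{-(d-1)/2})$ uniformly in $\theta$. For $d=3$ the integral is explicit. For $d=2$, discard the points within $t^{-1/2}$ of $0$ and $\pi$. On the rest, integrate by parts using $e^{-it\cos\alpha}=(it\sin\alpha)^{-1}\partial_\alpha e^{-it\cos\alpha}$; there $1/\sin\alpha$ has supremum and total variation $O(t^{1/2})$.

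For smooth $\varphi$, let $\Phi(\theta)=\int\varphi\,d\omega$. Then

$$\Big|\int e^{-itp_1}\varphi\,dp\Big|=\Big|J(\pi)\Phi(\pi)-\int_0^\pi J\Phi'\,d\theta\Big|\lesssim t^{-\frac{d-1}2}\Big(\|\varphi\|_{L^\infty}+\int\frac{|\nabla_p\varphi|}{\sin^{d-2}\theta}\,dp\Big).$$

The bracket is $\lesssim\|\varphi\|_{H^{d-1}}$ by Sobolev embedding. For $d=3$ we use $H^1\subset L^4$ and $1/\sin\theta\in L^{4/3}(S^2)$. This proves the first bound.

The rotation field $\Omega_j=p_j\partial_1-p_1\partial_j$ is divergence free on the sphere, and $\Omega_jp_1=p_j$. Therefore

$$it\int e^{-itp_1}\phi_j\varphi\,dp=\int e^{-itp_1}\,\Omega_j(p_1\varphi)\,dp,$$

and the second bound follows from the first. ∎

In particular $|K|\lesssim w$. Let $X_s$ be the space of functions on $\mathbb R_+$ with $\|a\|_s:=\|\langle t\rangle^sa\|_{L^2}<\infty$, and let $*$ denote convolution on $\mathbb R_+$. Fix $s\in(3/4,d/2)$. Then $w\in X_s$ and $t^{1/4}w\in L^1$. Constants in the rest of this section may depend on $s$ and $\bar\psi$.

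**Lemma 2.2 (Commutator).** *If $|L|\lesssim w$ and $a\in X_s$, then*

$$\|t^s(L*a)-L*(t^sa)\|_0\lesssim\|a\|_{s-1/4}.$$

*In particular, $a\mapsto L*a$ is bounded on $X_s$.*

*Proof.* For $0\le r\le t$ we have

$$t^s-r^s\lesssim(t-r)^s+(t-r)^{1/4}r^{s-1/4}. \tag{2.3}$$

Indeed, if $t\ge2r$ the first term suffices. Otherwise the mean value theorem bounds the left side by $C(t-r)r^{s-1}$, which is at most $C$ times the second term. By Young's inequality, the commutator has norm

$$\lesssim\|t^sw\|_{L^2}\|a\|_{L^1}+\|t^{1/4}w\|_{L^1}\|a\|_{s-1/4}.$$

Finally, $\|a\|_{L^1}\lesssim\|a\|_{s-1/4}$ because $s-1/4>1/2$. ∎

**Lemma 2.3 (Volterra equation).** *Assume $\iota=+$ or $\bar\psi<\bar\psi^*$, and let $\mathcal I$ be the closed interval between $0$ and $\iota d\bar\psi$. Then $T_ba=a+bK*a$ is invertible on $X_s$, uniformly for $b\in\mathcal I$.*

*Proof.* First, $|1+b\gamma(i\tau)|\gtrsim1$ for $b\in\mathcal I$ and $\tau\in\mathbb R$. For pullers this holds because $\gamma(z)=\int p_1^2p_2^2(z+ip_1)^{-1}dp$ has nonnegative real part when $\operatorname{Re}z>0$, and hence when $\operatorname{Re}z=0$. For pushers, $1+b\gamma(i\tau)$ is continuous, has no zero by the definition of $\bar\psi^*$, and tends to $1$ uniformly in $b$ as $|\tau|\to\infty$.

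Extending functions by zero to $t<0$, Plancherel's theorem gives

$$\|a\|_0\lesssim\|T_ba\|_0\qquad(a\in X_0). \tag{2.4}$$

Now let $a\in X_s$. Apply (2.4) to $a$ and to $t^sa$, and use Lemma 2.2:

$$\|a\|_s\lesssim\|T_ba\|_s+\|a\|_{s-1/4}.$$

For any $\eta>0$ we have $\langle t\rangle^{s-1/4}\le\eta\langle t\rangle^s+C_\eta$. Absorbing the $\eta$ term and using (2.4) again, we obtain

$$\|a\|_s\le C_1\|T_ba\|_s\qquad(a\in X_s,\ b\in\mathcal I).$$

Let $C_2$ be the norm of $a\mapsto K*a$ on $X_s$. If $T_b$ is invertible, its inverse has norm at most $C_1$. By a Neumann series, $T_{b'}$ is then invertible for $|b'-b|<1/(C_1C_2)$. Since $T_0$ is the identity, finitely many such steps cover $\mathcal I$. ∎

*Proof of Theorem 1.1.* The zero mode contributes nothing to $u$ or $g$. Fix a mode with $k\ge1$, take $kt$ as the new time variable, and put $b=\iota d\bar\psi/k\in\mathcal I$. By (2.2), $h=e^{-itp_1}h^{\rm in}+\hat g$ with

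$$\hat g(t)=-b\sum_j\int_0^ta_j(r)\,e^{-i(t-r)p_1}\phi_j\,dr. \tag{2.5}$$

By symmetry, $\langle e^{-itp_1}\phi_l,\phi_j\rangle=\delta_{jl}K(t)$. Pairing with $\phi_j$ and using Lemma 2.1, we find

$$T_ba_j=\langle e^{-itp_1}h^{\rm in},\phi_j\rangle,\qquad |T_ba_j|\lesssim w\,\|h^{\rm in}\|_{H^d}.$$

Locally integrable solutions of this Volterra equation are unique by Grönwall's inequality. So Lemma 2.3 gives $\|a_j\|_s\lesssim\|h^{\rm in}\|_{H^d}$.

By (2.1), (2.5) and Lemma 2.1,

$$|\widehat{\nabla u}|+\|\hat g\|_{H^{-d}}\lesssim\sum_j\big(|a_j|+w*|a_j|\big).$$

By Lemma 2.2, the right side has $X_s$ norm $\lesssim\|h^{\rm in}\|_{H^d}$. Since $k\ge1$, returning to the original time only decreases this norm. Summing squares over $\mathbf k$ and taking $2s\ge d-\epsilon$ proves (1.4).

Finally, $H^{d-1}(S^{d-1})$ is an algebra, so (1.5) follows from the first bound in Lemma 2.1. ∎

**Remark 2.4 (Pointwise decay).** Let $\rho=T_b^{-1}(bK)\in X_s\subset L^1$. Then $T_b^{-1}a=a-\rho*a$, so $T_b^{-1}$ is bounded on $L^\infty(0,T)$, uniformly in $T$. Apply this to $t^na_j$ with $n=(d+1)/2$, using (2.3) with exponent $n$:

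$$\sup_{(0,T)}t^n|a_j|\lesssim\|h^{\rm in}\|_{H^d}+\|a_j\|_{L^1}+\sup_{(0,T)}t^{n-1/4}|a_j|.$$

Since $\|a_j\|_{L^1}+\|a_j\|_{L^\infty}\lesssim\|h^{\rm in}\|_{H^d}$, the last term is absorbed as before. Hence

$$\|\nabla u(t)\|_{L^2}\lesssim\langle t\rangle^{-(d+1)/2}\|f^{\rm in}\|_{L^2_xH^d_p}.$$

For $d=3$ this is the rate of [2].

## 3. Taylor dispersion

From now on $0<\nu\le1$ and $\kappa>0$. We say that $H_k$ *has gap* $\lambda>0$ if, for all $h\in H^2(S^{d-1})$ and $\tau\in\mathbb R$,

$$\operatorname{Re}\langle H_kh,h\rangle\ge\nu\|\nabla_ph\|^2-\frac\lambda{80}\|h\|^2,\qquad \|(H_k+i\tau)h\|\ge\lambda\|h\|. \tag{3.1}$$

### 3.1. Linear estimates

**Lemma 3.1 (Linear Taylor dispersion).** *If $\iota=+$ or $\bar\psi=0$, then*

$$\|(H_k+i\tau)h\|\gtrsim\frac{\nu k^2}{(\nu+k)^2}\|h\|,$$

*and $H_k$ has gap $c\nu\min(1,k^2)$. The constants do not depend on $\bar\psi$.*

*Proof.* Let $y=(H_k+i\tau)h$. Since $\iota\bar\psi\,\Pi\ge0$, the first inequality in (3.1) holds for every $\lambda$, and $\nu\|\nabla_ph\|^2\le\|y\|\|h\|$.

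Put $V=\tau+kp_1$ and $v=|\tau|+k$, so that $|V|\le v$ and $\int V^2dp\gtrsim v^2$. Each $\phi_j$ is odd in $p_j$, so $\Pi V=0$. Therefore

$$\langle y,V\rangle=i\int V^2h\,dp+\nu\langle\nabla_ph,\nabla_pV\rangle.$$

Let $\varrho$ be the average of $h$. Writing $h=\varrho+(h-\varrho)$ and using Poincaré's inequality, we get

$$v^2|\varrho|\lesssim v\|y\|+(\nu k+v^2)\|\nabla_ph\|.$$

Since $v\ge k$, this gives $\|h\|\lesssim k^{-1}\|y\|+(1+\nu/k)\|\nabla_ph\|$. Multiply by $\|h\|$ and use Young's inequality:

$$\|h\|^2\lesssim\Big(\frac1k+\frac{(\nu+k)^2}{\nu k^2}\Big)\|y\|\|h\|.$$

The second term in the bracket dominates the first. Finally, $k^2/(\nu+k)^2\ge\frac14\min(1,k^2)$. ∎

**Lemma 3.2 (Decay with forcing).** *Suppose that $H_k$ has gap $\lambda$ and that $h$ solves (2.2). Put $N^2=\sigma^{-1}(\|\hat F\|^2+\|\hat G\|^2)$. There is an absolute constant $c_0>0$ such that*

$$\|h(t)\|^2\lesssim e^{-4c_0\lambda t}\|h(0)\|^2+\int_0^te^{-4c_0\lambda(t-r)}N(r)^2\,dr.$$

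*Proof.* Pair (2.2) with $h$. Use $\kappa k^2\|h\|^2$ to absorb the $\hat F$ term and $\nu\|\nabla_ph\|^2$ to absorb the $\hat G$ term. This gives

$$\frac d{dt}\|h\|^2+\nu\|\nabla_ph\|^2\le\frac\lambda{40}\|h\|^2+N^2. \tag{3.2}$$

With $T=40/\lambda$, it follows that

$$\|h(t)\|^2\le e\Big(\|h(r)\|^2+\int_r^tN^2\Big)\qquad(r\le t\le r+T). \tag{3.3}$$

Next consider $z(t)=e^{-tH_k}z_0$ with $z_0\in H^2$. It satisfies (3.3) with $N=0$, so

$$e^{-1}\|z(T)\|^2\le\|z(t)\|^2\le e\|z_0\|^2\qquad(0\le t\le T).$$

Extend $\sin(\pi t/T)z(t)$ by zero outside $[0,T]$. The operator $\partial_t+H_k$ maps it to $\frac\pi T\cos(\pi t/T)z(t)\mathbf 1_{[0,T]}$. By Plancherel's theorem in $t$ and (3.1),

$$\lambda^2\int_0^T\sin^2(\pi t/T)\|z\|^2dt\le\frac{\pi^2}{T^2}\int_0^T\cos^2(\pi t/T)\|z\|^2dt.$$

Hence $\|z(T)\|\le\frac{e\pi}{40}\|z_0\|\le\frac14\|z_0\|$. By density, $\|e^{-TH_k}\|\le\frac14$.

Now $h(r+T)$ is the sum of $e^{-\kappa k^2T}e^{-TH_k}h(r)$ and the forced solution that vanishes at time $r$. Applying (3.3) to the latter,

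$$\|h(r+T)\|^2\le\frac18\|h(r)\|^2+2e\int_r^{r+T}N^2.$$

Iterate, and use (3.3) on the last incomplete interval. ∎

### 3.2. Nonlinear stability

Let $Sf^{\rm in}$ solve (1.3) with data $f^{\rm in}$ and no forcing. Let $B(f,\tilde f)$ solve (1.3) with zero data and forcing $F(f,\tilde f)$, $G(f,\tilde f)$. We must solve

$$f=Sf^{\rm in}+B(f,f). \tag{3.4}$$

Suppose $B$ has norm at most $A$ on a Banach space in which $Sf^{\rm in}$ has norm $M<1/(4A)$. Then the contraction principle gives a solution of (3.4) of norm at most $2M$. Our spaces consist of the functions in $C([0,\infty);\mathcal H)$ for which the indicated norm is finite. Appendix A shows that the fixed points are the unique strong solutions.

One product estimate serves all cases. Let $P(\mathbf k)$ and $\tilde P(\mathbf k)$ be the $L^2_p$ norms of the Fourier transforms of $f$ and $\tilde f$. Set $U=(1+k^{-1})\tilde P$, with $U(0)=0$. By (2.1), $\|\hat F\|+\|\hat G\|\lesssim W:=U*P$, with convolution now in $\mathbf k$. Young's inequality gives

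$$\|W\|_{L^q}\le\|U\|_{L^1}\|P\|_{L^q},\qquad \|k^2W\|_{L^2}\lesssim\|U\|_{L^1}\|k^2P\|_{L^2}+\|k^2U\|_{L^2}\|P\|_{L^1}. \tag{3.5}$$

The function $(1+k^{-1})\langle k\rangle^{-2}$ is square summable on $\mathbb Z^d\setminus\{0\}$ and square integrable on $\mathbb R^3$. So (3.5) and Cauchy–Schwarz give

$$\|F(f,\tilde f)\|_{\mathcal H}+\|G(f,\tilde f)\|_{\mathcal H}\lesssim\|f\|_{\mathcal H}\|\tilde f_{\ne}\|_{\mathcal H}, \tag{3.6}$$

where $\tilde f_{\ne}=\tilde f$ on $\mathbb R^3$.

**Proposition 3.3 (From a gap to stability on $\mathbb T^d$).** *Suppose that $H_k$ has the same gap $\lambda\gtrsim\nu$ for all $k\ge1$, and that $\|f^{\rm in}\|_{\mathcal H}\ll(\sigma\lambda)^{1/2}$. Then (3.4) has a global solution, and*

$$\|f_{\ne}(t)\|_{\mathcal H}\lesssim e^{-c_0\lambda t}\|f^{\rm in}_{\ne}\|_{\mathcal H},$$

$$\|f_0(t)-m\|\lesssim e^{-c\nu t}\Big(\|f_0^{\rm in}\|+(\nu\lambda)^{-1/2}\|f^{\rm in}_{\ne}\|_{\mathcal H}^2\Big).$$

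*Proof.* Define

$$[f]=\sup_te^{c_0\lambda t}\|f_{\ne}(t)\|_{\mathcal H},\qquad \|f\|_Y=[f]+\sup_t\|f_0(t)\|.$$

Multiply the estimate of Lemma 3.2 by $\langle k\rangle^4$ and sum over $\mathbf k\ne0$. With (3.6), this gives

$$[Sf^{\rm in}]\lesssim\|f^{\rm in}_{\ne}\|_{\mathcal H},\qquad [B(f,\tilde f)]\lesssim(\sigma\lambda)^{-1/2}\|f\|_Y[\tilde f]. \tag{3.7}$$

The zero modes solve heat equations on the sphere. We have $(Sf^{\rm in})_0=e^{\nu t\Delta_p}f^{\rm in}_0$ and $\partial_tB_0-\nu\Delta_pB_0=\operatorname{div}_pG_0$. Since $\nabla u[\tilde f]$ has zero $x$-average, $G_0$ involves only $f_{\ne}$ and $\tilde f_{\ne}$. Thus $\|G_0(t)\|\lesssim e^{-2c_0\lambda t}[f][\tilde f]$. As $B_0$ has zero mean, the energy and Poincaré inequalities give

$$\|B_0(t)\|^2\le\nu^{-1}\int_0^te^{-\nu(t-r)}\|G_0(r)\|^2dr\lesssim(\nu\lambda)^{-1}e^{-2c\nu t}[f]^2[\tilde f]^2, \tag{3.8}$$

where $c$ is chosen so that $2c\nu\le\min(\nu,2c_0\lambda)$.

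So $B$ has norm $\lesssim(\sigma\lambda)^{-1/2}$ on $Y$, and (3.4) has a solution with $\|f\|_Y\lesssim\|f^{\rm in}\|_{\mathcal H}$. By (3.7) and smallness, $[f]\le C\|f^{\rm in}_{\ne}\|_{\mathcal H}+\frac12[f]$, which is the first bound. The second follows from (3.8) and $\|e^{\nu t\Delta_p}f_0^{\rm in}-m\|\le e^{-\nu t}\|f_0^{\rm in}\|$. ∎

*Proof of Theorem 1.3.* By Lemma 3.1, Proposition 3.3 applies with $\lambda=c\nu$. Here $m=0$ and $\nu^{-1}\varepsilon^2\lesssim\varepsilon$. ∎

*Proof of Theorem 1.2.* Here $\bar\psi=0$. For $0<R\le1$ and a function $Q$ of $\mathbf k\in\mathbb R^3$, define

$$|Q|_R=\|Q\|_{L^\infty}+R^{-7/2}\|k^2Q\|_{L^2}.$$

Splitting the integrals at $k=R$ gives

$$\|k^\alpha Q\|_{L^1}\lesssim R^{\alpha+3}|Q|_R\quad(\alpha=-1,0),\qquad \|k^\alpha Q\|_{L^2}\lesssim R^{\alpha+3/2}|Q|_R\quad(0\le\alpha\le2). \tag{3.9}$$

Let $R(t)=(1+\nu t)^{-1/2}$. We work with the norm $\|f\|_Z=\sup_t|P(t)|_{R(t)}$, which controls $\sup_t\|f(t)\|_{\mathcal H}$ by (3.9).

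*Step 1. The linear flow.* Let $E_t=e^{-c\nu\min(1,k^2)t}$ be the square root of the decay factor provided by Lemmas 3.1 and 3.2. We claim that

$$|E_{t-r}Q|_{R(t)}\lesssim|Q|_{R(r)}\qquad(0\le r\le t). \tag{3.10}$$

For $r\ge t/2$ this is clear, since $E\le1$ and $R(r)\lesssim R(t)$. For $r\le t/2$, use $\|Q\|_{L^\infty}$ on $\{k\le1\}$ and the exponential decay on $\{k\ge1\}$. This gives

$$\|k^2E_{t-r}Q\|_{L^2}\lesssim R(t-r)^{7/2}|Q|_1\lesssim R(t)^{7/2}|Q|_{R(r)}.$$

Taking $r=0$ in (3.10), we obtain $\|S\psi^{\rm in}\|_Z\lesssim\varepsilon$.

*Step 2. The bilinear term.* Let $\|f\|_Z=\|\tilde f\|_Z=1$. By (3.9), at each time,

$$\|U\|_{L^1}\lesssim R^2,\qquad \|k^2U\|_{L^2}\lesssim R^{5/2},\qquad \|P\|_{L^1}\lesssim R^3.$$

So (3.5) gives $|W(r)|_{R(r)}\lesssim R(r)^2$. By Lemma 3.2,

$$\|\hat B(t)\|^2\lesssim\sigma^{-1}\int_0^t\big(E_{t-r}W(r)\big)^2dr$$

for each $\mathbf k\neq0$. With (3.10), this yields

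$$\|B(f,\tilde f)\|_Z^2\lesssim\sigma^{-1}\int_0^\infty R(r)^4\,dr=(\sigma\nu)^{-1}.$$

*Step 3. Conclusion.* For $\varepsilon\ll(\sigma\nu)^{1/2}$, equation (3.4) has a solution $\psi$ with $\|\psi\|_Z\lesssim\varepsilon$. By (3.9), its $L^\infty_xL^2_p$ and $\dot H^{3/2}_xL^2_p$ norms are $\lesssim R(t)^3\varepsilon$, and its $\dot H^2_xL^2_p$ norm is $\lesssim R(t)^{7/2}\varepsilon$. ∎

## 4. Enhanced dissipation

### 4.1. Linear enhancement

**Lemma 4.1.** *If $\bar\psi=0$ and $\nu\le k$, then $\|(H_k+i\tau)h\|\gtrsim(\nu k)^{1/2}\|h\|$ for all $\tau\in\mathbb R$ and $h\in H^2(S^{d-1})$.*

*Proof.* Dividing by $k$, we may assume $k=1$ and $\nu\le1$. Put $\mu=-\tau$ and $y=i(p_1-\mu)h-\nu\Delta_ph$. Replacing $h(p)$ by $\overline{h(-p)}$ if necessary, we may assume $\mu\ge0$. As before, $\nu\|\nabla_ph\|^2\le\|y\|\|h\|$.

Choose $\theta_0\in[0,\pi/2]$ with $\cos\theta_0=\min(\mu,1)$. Let $\delta=\nu^{1/4}/3$, and consider the band $D=\{|\theta-\theta_0|<\delta\}$ on the sphere.

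*Outside the band.* Let $\chi$ be the function $(\theta_0-\theta)/\delta$ truncated to $[-1,1]$. Then $|\nabla_p\chi|\le1/\delta$. Moreover, $(p_1-\mu)\chi$ is nonnegative everywhere and is at least $1-\cos\delta\gtrsim\delta^2$ outside $D$. Taking the imaginary part of $\langle y,\chi h\rangle$ gives

$$\delta^2\int_{D^c}|h|^2\,dp\lesssim\|y\|\|h\|+\frac\nu\delta\|\nabla_ph\|\|h\|. \tag{4.1}$$

*Inside the band.* The shift $\theta\mapsto\theta+2\delta$ moves $D$ into $D^c\cap\{\theta\le5\pi/6\}$, and

$$|h(\theta,\omega)|^2\le2|h(\theta+2\delta,\omega)|^2+4\delta\int_\theta^{\theta+2\delta}|\nabla_ph(\alpha,\omega)|^2\,d\alpha.$$

We have $\sin\theta\le2\sin\alpha$ whenever $0\le\theta\le\alpha\le5\pi/6$. So integration over $D$ gives

$$\int_D|h|^2\,dp\le4\int_{D^c}|h|^2\,dp+16\delta^2\|\nabla_ph\|^2. \tag{4.2}$$

Combine (4.1) and (4.2), noting that $\nu\delta^{-3}=81\delta$. After Young's inequality,

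$$\|h\|^2\lesssim\delta^{-2}\|y\|\|h\|+\delta^2\|\nabla_ph\|^2\lesssim\nu^{-1/2}\|y\|\|h\|.\qquad∎$$

### 4.2. Nonlinear enhancement

*Proof of Theorem 1.4.* Since $k\ge1\ge\nu$, Lemma 4.1 gives the lower bound $2\lambda\|h\|$ for $\bar\psi=0$, with $\lambda=c\nu^{1/2}$. For $\bar\psi\ll\nu^{1/2}$, the perturbation $\iota d\bar\psi\,\Pi$ has norm at most $\lambda/80$. Hence $H_k$ has gap $\lambda$ for all $k\ge1$, and Proposition 3.3 gives the theorem. ∎

## Appendix A. Strong solution theory

As in [1], a *strong solution* is a nonnegative distributional solution of (1.1)–(1.2) that attains its initial data and belongs to $C([0,T];\mathcal H\cap L^1_{x,p})\cap L^2(0,T;H^2_xH^1_p)$ for each $T$ in its interval of existence.

*Regularity.* For each $\mathbf k$, (2.2) is a linear parabolic equation on the sphere and has a unique energy solution. It satisfies (3.2) with $C\bar\psi$ in place of $\lambda/40$, and so does the zero mode. Summing with the weight $\langle k\rangle^4$ shows that (1.3) is uniquely solvable in $C_t\mathcal H\cap L^2_{t,\rm loc}H^2_xH^1_p$ for data in $\mathcal H$ and $F,G\in L^2_{t,\rm loc}\mathcal H$. By (3.6), this applies to $S$ and $B$.

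*Uniqueness.* By bilinearity, (3.6) and the same energy inequality, two strong solutions satisfy

$$\frac d{dt}\|f-\tilde f\|_{\mathcal H}^2\lesssim\Big(\bar\psi+\sigma^{-1}\big(\|f\|_{\mathcal H}^2+\|\tilde f\|_{\mathcal H}^2\big)\Big)\|f-\tilde f\|_{\mathcal H}^2.$$

If their data agree, they coincide by Grönwall's inequality.

*Sign and mass.* Since $U\in L^1$, both $u$ and $\nabla u$ are bounded. So (1.1) is a uniformly parabolic equation in divergence form with bounded drift. Testing it with the negative part of $\psi$ and using Grönwall's inequality gives $\psi\ge0$.

On $\mathbb T^d$, continuity in $L^1$ follows from continuity in $L^2$. On $\mathbb R^3$, test with $\zeta=e^{-\langle x\rangle/\ell}$ for $\ell\ge1$. This gives

$$\Big|\frac d{dt}\iint\psi\zeta\Big|\le\frac C\ell\iint\psi\zeta,$$

with $C$ independent of $\ell$. Letting $\ell\to\infty$ shows that mass is conserved. Continuity in $L^1$ then follows from continuity in $L^2$ and Scheffé's lemma.

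## References

[1] D. Albritton and L. Ohm, *On the stabilizing effect of swimming in an active suspension*, SIAM J. Math. Anal. 55 (2023); arXiv:2205.04922.

[2] M. Coti Zelati, H. Dietert and D. Gérard-Varet, *Orientation mixing in active suspensions*, Ann. PDE 9 (2023), article 20.

[3] M. Coti Zelati, H. Dietert and D. Gérard-Varet, *Nonlinear stability for active suspensions*, Ann. Inst. H. Poincaré C Anal. Non Linéaire 43 (2026), 1145–1199.

[4] M. Coti Zelati and T. Gallay, *Enhanced dissipation and Taylor dispersion in higher-dimensional parallel shear flows*, J. London Math. Soc. (2023); arXiv:2108.11192.

[5] B. Fernandez, D. Gérard-Varet and G. Giacomin, *Landau damping in the Kuramoto model*, Ann. Henri Poincaré 17 (2016); arXiv:1410.6006.

[6] Y. Guo, *The Landau equation in a periodic box*, Comm. Math. Phys. 231 (2002), 391–434.

[7] B. Helffer and J. Sjöstrand, *From resolvent bounds to semigroup bounds*, arXiv:1001.4171.

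[8] C. Mouhot and C. Villani, *On Landau damping*, Acta Math. 207 (2011), 29–201.

[9] D. Saintillan and M. J. Shelley, *Instabilities, pattern formation, and mixing in active suspensions*, Phys. Fluids 20 (2008), 123304.

[10] M. E. Schonbek, *$L^2$ decay for weak solutions of the Navier–Stokes equations*, Arch. Rational Mech. Anal. 88 (1985), 209–222.

[11] G. Subramanian and D. L. Koch, *Critical bacterial concentration for the onset of collective swimming*, J. Fluid Mech. 632 (2009), 359–400.

[12] D. Wei, *Diffusion and mixing in fluid flow via the resolvent estimate*, Sci. China Math. 64 (2021), 507–518.
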